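# Exact Aharonov–Bohm crossover function for level statistics at an Anderson transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an Aharonov–Bohm flux $\phi$ drives a size-independent crossover from orthogonal to unitary level repulsion in a ring with critical power-law hopping, at every coupling strength $b$. Repulsion is linear at zero flux and quadratic at every flux that breaks time reversal, with coefficients bounded above and below uniformly in the size $L$. For small flux and small spacing $s$, the crossover is governed by the parameter-free factor $\operatorname{erf}(s/4\pi b\sqrt\phi)$. The error is uniform in $L$ when the ring has a gap bridged by long hops. For the fully occupied ring it is uniform as long as $\phi\le(\ln L)^{-3}$. We also obtain the exact zero-flux derivative of all level correlations.

---

The spectrum of a disordered system at the metal–insulator transition is believed to have scale-invariant statistics of its own [1]. Its dependence on time reversal symmetry is more delicate than in a metal. There an Aharonov–Bohm (AB) flux produces the orthogonal–unitary crossover of random matrix theory [2,3], which becomes abrupt in a large sample.

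An early numerical study found no effect of the flux at criticality [4]. Batsch, Schweitzer, Zharekeshev and Kramer [5] then observed, in the 3d Anderson model, a crossover that does not depend on the system size. In their data the repulsion is quadratic at every nonzero flux, over a range of spacings that shrinks with the flux. Montambaux related this behavior to the critical conductance by extrapolating from the metal [6]. The influence of boundary conditions has been studied numerically [7] and in perturbation theory [8].

The standard analytical model of the transition is the random banded matrix with hopping amplitudes of size $b/r$, which is regarded as critical for every $b$ [9,10]. The work closest to ours is that of García-García [11], who simulated such a ring with flux and conjectured a formula for its two-level function at weak disorder. The rigorous results of Ref. [12] on power-law matrices require, at this exponent, a bandwidth growing with the size. The general bounds of Ref. [13] for Gaussian perturbations do not give the repulsion exponent. We know of no proof of the scale-invariant flux crossover in a critical model.

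This Letter gives such a proof and determines the crossover function exactly, with no expansion in $b$ or $1/b$. The theorems concern the power-law ring. They do not cover the nearest-neighbor model of Ref. [5].

Place sites $x=1,\dots,N$ on a ring of integer circumference $L$. We consider the *full* ring, $N=L$, and the *split* ring, $\gamma L\le N\le(1-\gamma)L$ with fixed $\gamma>0$. Every path around the ring, of displacement $d=x-y+nL\neq0$, carries an independent real centered Gaussian amplitude $h_{xy,n}$ of variance $b^2/d^2$. With the flux $\phi$ in units of $h/e$, the Hermitian Hamiltonian is

$$
H_{xy}=\sum_{n\in\mathbb Z}h_{xy,n}\,e^{2\pi i\phi(x-y+nL)/L}\quad(x<y),\qquad 
H_{xx}=U_x+2\sum_{n\ge1}h_{xx,n}\cos2\pi n\phi . \tag{1}
$$

The $U_x$ are independent standard Gaussians. The law of the spectrum is even in $\phi$ and has period $1/2$, so we take $0\le\phi\le1/4$.

Let $\omega_1\le\dots\le\omega_N$ be the eigenvalues of $LH$, whose typical spacing is of order one, and let $\psi_i$ be the eigenvectors. We use the whole spectrum without unfolding, and define

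$$
I_\phi(s)=\frac1N\,\mathbb E\,\#\{i:\omega_{i+1}-\omega_i\le s\},\qquad 
[y]_p=\Big(\frac1N\,\mathbb E\sum_i|y_i|^p\Big)^{1/p}. \tag{2}
$$

Put $\Lambda=1$ for the split ring and $\Lambda=\ln L$ for the full ring. Throughout, $L\ge L_0(b,\gamma)$. Constants may depend on $b$, $\gamma$ and auxiliary exponents, but never on $L$. There is an absolute $\kappa>0$ such that the following statements hold for both rings, all $b>0$ and $0<s\le1$.

(*i*) *Let $\beta=1$ for $\phi=0$ and $\beta=2$ otherwise. Then*

$$
I_\phi(s)=A_L(\phi)\,s^{1+\beta}\,[1+O(s^\kappa)],\qquad 0<c\le A_L(\phi)\le C, \tag{3}
$$

*where for $\beta=2$ the constants may depend on a lower bound for $\phi$. Moreover, for all fluxes and all finite $p\ge1$,*

$$
[\omega(\phi)-\omega(\phi')]_p\le C\big(|\phi-\phi'|^{1/2}+\Lambda|\phi-\phi'|\big). \tag{4}
$$

(*ii*) *There is $\phi_*>0$ such that, for $0<\phi\le\min(\phi_*,\Lambda^{-3})$,*

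$$
\frac{I_\phi(s)}{I_0(s)}=\Psi\Big(\frac{s}{4\pi b\sqrt\phi}\Big)\,[1+O(s^\kappa+\phi^\kappa)],\qquad 
\Psi(v)=\frac2{v^2}\int_0^v u\operatorname{erf}u\,du . \tag{5}
$$

*In particular,*

$$
A_L(\phi)=\frac{A_L(0)}{3\pi^{3/2}b\sqrt\phi}\,[1+O(\phi^\kappa)]. \tag{6}
$$

(*iii*) *For every smooth symmetric function $F(\omega)$ with bounded derivatives, and every $L$,*

$$
\frac{d}{d\phi}\,\mathbb EF\Big|_{\phi=0^+}=-2\pi^2b^2\,\mathbb E\sum_i\partial_i^2F\Big|_{\phi=0}. \tag{7}
$$

The function $\Psi$ is familiar from the two-level description of weak time reversal breaking in Gaussian ensembles [2,14]. The content of (5) is that it holds in the critical ensemble, with an explicit scale that depends neither on $L$ nor on the structure of the eigenstates.

We begin with the covariance of $H$. Set $\theta=2\phi$, $\sigma=\pi b/L\le1/2$ and $u=(x-y)/L$. For $0<\theta<1$,

$$
\sum_n \frac{e^{2\pi i\theta(n+u)}}{n+u}=\pi(\cot\pi u+i).
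$$

Integrating this in $\theta$, and using the Fourier series of $\sum_n n^{-2}\cos2\pi n\theta$ for the diagonal, gives

$$
\begin{gathered}
\mathbb E|H_{xy}|^2=S=\frac{\sigma^2}{\sin^2\pi u},\qquad \mathbb EH_{xy}^2=Sq,\qquad q=1-\theta+\theta e^{2\pi iu},\\
\mathbb EH_{xx}^2=1+\tfrac23\sigma^2-2\sigma^2\theta(1-\theta).
\end{gathered} \tag{8}
$$

Write $q=|q|e^{2i\alpha}$. The real and imaginary parts of $e^{-i\alpha}H_{xy}$ are independent, with variances $S(1\pm|q|)/2$. Since $1-|q|^2=4\theta(1-\theta)\sin^2\pi u$, the smaller variance is

$$
\frac{2(\lambda/L)^2}{1+|q|}\ \ge\ (\lambda/L)^2,\qquad \lambda=\pi b\sqrt{\theta(1-\theta)} . \tag{9}
$$

We say that $H$ *contains noise* $(\beta,\mu)$ if it is, in law, a sum of independent matrices $A+K$ with $LK$ a GOE ($\beta=1$) or GUE ($\beta=2$) matrix. Each real component of $LK$ has variance $\mu^2$ off the diagonal and $2\mu^2$ on it. By (8) and (9), $H(0)$ contains noise $(1,\pi b)$ and $H(\phi)$ contains noise $(2,\lambda)$.

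Let $\theta\le1/4$. Removing the unitary noise from $H_{xy}(\phi)$ leaves the variances $S[1-O(\theta\sin^2\pi u)]$ and $O(\theta^2\sigma^2\sin^2\pi u)$ along the two principal axes. Realize the first component as a multiple of $H_{xy}(0)$, and do the same on the diagonal. Then, in law,

$$
H(\phi)=H(0)+K+Z, \tag{10}
$$

where $K$ is independent of $(H(0),Z)$. The root mean square of $Z_{xy}$ is at most $C\sqrt S\,(|\alpha|+\theta\sin^2\pi u)$, and that of $Z_{xx}$ is at most $C\theta\sigma^2$.

In the full ring we use $|\alpha|\le C\theta|\sin\pi u|$. In the split ring we first make the gauge transformation that replaces $\alpha$ by $\alpha-\pi\theta u=O(\theta u^2)$, and then use $|u|\le1-\gamma$. With $\operatorname{dist}$ the distance on the ring, this gives

$$
\operatorname{rms}Z_{xy}\le C\theta/L\ \ \text{(full)},\qquad 
\operatorname{rms}Z_{xy}\le C\theta\,(1+\operatorname{dist}(x,y))/L^2\ \ \text{(split)}. \tag{11}
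$$

The matrix $Z$ contains the current carried by the short hops. It is correlated with $H(0)$, and the main task is to show that it moves the levels by much less than $\lambda$.

We first need counting estimates, which follow the spectral averaging method of Ref. [15]. They apply to every Hamiltonian used below, since each has independent Gaussian entries with diagonal variances at least $1/2$.

For $1\le r\le L$ let $G=(rH-E-i)^{-1}$. A superscript $(x)$ means that site $x$ is deleted. Averaging over $H_{xx}$ alone bounds $\operatorname{Im}G_{xx}$ by $C/r$, and bounds $\langle x|1_I(H)|x\rangle$ by $C|I|$ for an interval $I$. Also, $G-G^{(x)}$ has rank one and norm at most 2.

For a set $X$ of at most $6r$ sites, put $\tau=\sum_{x\in X}\operatorname{Im}G_{xx}$. Then $\int\tau\,dE=\pi|X|$, and

$$
\tau^p\le C\sum_{x\in X}\operatorname{Im}G_{xx}\,[1+(\tau^{(x)})^{p-1}].
$$

Induction on the integer $p$ yields

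$$
\mathbb E\int\tau^p\,dE\le C_p\,r . \tag{12}
$$

Taking $r=L$ shows that the local count $\mathcal N_i=\sum_l[1+(\omega_l-\omega_i)^2]^{-1}$ satisfies $[\mathcal N]_p\le C_p$. Indeed, $\sum_i\mathcal N_i^p\le C\int\tau^{p+1}dE$.

For a set $\mathcal S$ of $k$ levels, called a cluster, define its size by $R_{\mathcal S}^2=\sum_{i<j\in\mathcal S}(\omega_i-\omega_j)^2$. Let $n_k(\varepsilon)$ be the expected number of clusters with $R_{\mathcal S}\le\varepsilon$, divided by $N$. Then

$$
n_k(\varepsilon)\le C\varepsilon^{k-1}. \tag{13}
$$

To see this, let $m$ count the levels in $I=[E,E+2\varepsilon]$. Interlacing gives

$$
m(m-1)\cdots(m-k+1)\le\sum_x\langle x|1_I(LH)|x\rangle\,m^{(x)}\cdots(m^{(x)}-k+2).
$$

Each of $k-1$ such steps contributes a factor $C\varepsilon$, and the last factor integrates over $E$ to at most $2\varepsilon N$. Every cluster is counted for a set of $E$ of measure at least $\varepsilon$, which proves (13).

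Level $i$ belongs to at most $(C\mathcal N_i)^{k-1}$ clusters of bounded size. The Cauchy–Schwarz and Markov inequalities therefore give the following *truncation rule*. If $[y]_p\le C_p$ for all $p$, then clusters of bounded size containing a level with $|y_i|>\varepsilon^{-\delta}$ contribute $O(\varepsilon^{10})$ to $n_k$, even when weighted by $|y_i|$. This holds for every fixed $\delta>0$.

The central estimate bounds level velocities. *Let $H=H'+V$, where $(V,Z)$ is a centered jointly Gaussian pair of Hermitian matrices independent of $H'$. Assume that its entries are independent for different pairs of sites and vanish beyond distance $r$. If $\operatorname{rms}V_{xy}\le C/r$ and $\operatorname{rms}Z_{xy}\le\zeta/L$, then*

$$
\big[L\langle\psi_i|Z|\psi_i\rangle\big]_p\le C_p\,\zeta . \tag{14}
$$

For the proof take $p$ even, and rescale $H$ and $V$ by $r$ and $Z$ by $L/\zeta$. Write $V=\sum_a\xi_aV_a$ and $Z=\sum_a\xi_aZ_a$ with independent standard Gaussians $\xi_a$. Each $V_a,Z_a$ is bounded and supported on one pair of sites, with at most four indices $a$ per pair.

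Let $\|\cdot\|_p$ denote the Schatten norm. It dominates the $\ell^p$ norm of the diagonal in any orthonormal basis. Evaluating $GZG$ in the eigenbasis and integrating over $E$, we see that it suffices to prove

$$
\mathbb E\int\|GZG\|_p^p\,dE\le CN. \tag{15}
$$

We use two known inequalities, both with dimension-independent constants. Primes denote independent copies of $\xi$. The first is Meyer's inequality in UMD spaces, which include the Schatten classes [16]. For smooth matrix functions $T_a(\xi)$ with bounded derivatives,

$$
\mathbb E\Big\|\sum_a\Big(\xi_aT_a-\frac{\partial T_a}{\partial\xi_a}\Big)\Big\|_p^p\le C\,\mathbb E\Big\|\sum_a\xi'_aT_a\Big\|_p^p+C\,\mathbb E\Big\|\sum_{a,c}\xi'_a\xi''_c\frac{\partial T_a}{\partial\xi_c}\Big\|_p^p .
$$

The second is the noncommutative Khintchine inequality [17]. For constant $T_a$,

$$
\mathbb E\Big\|\sum_a\xi_aT_a\Big\|_p^p\le C\Big\|\sum_aT_aT_a^*\Big\|_{p/2}^{p/2}+C\Big\|\sum_aT_a^*T_a\Big\|_{p/2}^{p/2}.
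$$

Apply the first, conditionally on $H'$, to $T_a=GZ_aG$. It reduces (15) to the same bound for the four matrices

$$
GZ'G,\qquad GZ'GV''G,\qquad GV''GZ'G,\qquad GMG,\qquad M=\sum_a(V_aGZ_a+Z_aGV_a),
$$

where $Z'=\sum\xi_a'Z_a$ and $V''=\sum\xi''_aV_a$.

Divide the ring into arcs $J$ of length between $r$ and $2r$, and let $J^+$ be the union of $J$ and its neighbors. For a matrix $B$, let $D(B)$ be the diagonal matrix equal to $\|1_{J^+}B\|_2$ on $J$. Since $GG^*=G^*G=\operatorname{Im}G$, we have $D(G)^2=D(G^*)^2=\tau_J$ on $J$, where $\tau_J$ is $\tau$ for the set $J^+$. By (12), the quantity

$$
\mathcal T=\sum_J(\tau_J+\tau_J^{p+1})
$$

satisfies $\mathbb E\int\mathcal T\,dE\le CN$.

For $Y=\sum\xi_aY_a$ equal to $Z'$ or $V''$, we have $\sum_aY_aBB^*Y_a\le CD(B)^2$. Khintchine's inequality then gives, for fixed $A$ and $B$,

$$
\mathbb E\|AYB\|_p^p\le C\|A\,D(B)\|_p^p+C\|D(A^*)B\|_p^p. \tag{16}
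$$

Because $G$ is a contraction, Jensen's inequality gives, for diagonal $D$,

$$
\|GD\|_p^p,\ \|DG\|_p^p\ \le\ \sum_x|D_x|^p\operatorname{Im}G_{xx}. \tag{17}
$$

These two inequalities bound the contribution of $GZ'G$ by $C\mathcal T$.

For the second matrix, (16) applied to $Z'$ leaves $\|G\,D(GV''G)\|_p^p$ and $\|D(G)GV''G\|_p^p$. Put $c_{JJ'}=\|1_{J^+}G1_{J'}\|_2^2$. Its row sums are $\tau_J$ and its column sums are at most $3\tau_{J'}$. By (17) and the equivalence of Gaussian moments in a Hilbert space, the $V''$-average of the first term is at most a constant times

$$
\sum_J\tau_J\Big(\sum_{J'}c_{JJ'}\tau_{J'}\Big)^{p/2}\le\sum_{J,J'}c_{JJ'}(\tau_J\tau_{J'})^{p/2}\le2\mathcal T. \tag{18}
$$

Applying (16) to the second term leaves $\|D(G^*D(G))\,G\|_p^p$ and $\|D(G)GD(G)\|_p^p$. The former is bounded by (17) and (18), with $G^*$ in place of $G$. The latter is bounded by (17) and the inequality $2\|DGD\|_p\le\|D^2G+GD^2\|_p$ [18]. The third matrix is the adjoint of one of the same form as the second.

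Finally, write $M=\operatorname{diag}(m_x)+M'$. Here $m_x=\sum_yk_{xy}G_{yy}$ with bounded real $k_{xy}$, and $|M'_{xy}|\le C|G_{yx}|$. Both $k$ and $M'$ have range $r$. Hence $M'M'^*\le CD(G)^2$, and $\|GM'G\|_p^p\le C\mathcal T$.

For the diagonal part use (17) and $|m_x|\le|m_x^{(x)}|+C$, and average over $H_{xx}$. The result is at most

$$
CN+\frac Cr\sum_x\mathbb E\int|m_x^{(x)}|^p\,dE .
$$

The function $m_x^{(x)}$ is analytic and decays in the upper half of the $E$ plane. Its imaginary part is at most $C\tau_J^{(x)}$ in modulus, for $x\in J$. M. Riesz's theorem on conjugate functions and (12) bound each integral by $Cr$. This proves (15), and hence (14).

Along a linear interpolation $H+tZ$, the velocity of $\omega_i$ is $L\langle\psi_i|Z|\psi_i\rangle$. Thus (14) bounds displacements as well. With $r=L$ it shows that adding $K$ in (10) displaces the levels by at most $C\lambda$ in every norm $[\cdot]_p$.

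For $Z$ in (10), split the pairs of sites into dyadic layers $r/2<\operatorname{dist}\le r$, putting the diagonal in the layer $r=1$. In each layer take for $V$ the corresponding entries of the interpolating matrix. By (11) we may take $\zeta=C\theta$ in the full ring and $\zeta=C\theta r/L$ in the split ring. Summing over the layers gives

$$
\big[\omega(H(0)+K+Z)-\omega(H(0)+K)\big]_p\le C\theta\Lambda . \tag{19}
$$

The same argument proves (4). In the full ring, the shortest paths contribute $\zeta=C|\phi-\phi'|$ per layer. All other paths form one layer with $r=L$ and

$$
\zeta^2\le C\sum_{n\ge1}n^{-2}\min(1,n^2|\phi-\phi'|^2)\le C|\phi-\phi'| .
$$

In the split ring, choose the gauge with phases $e^{2\pi in\phi}$. Paths with $n=0$ do not feel the flux, and only the last layer remains.

We next study close clusters. When the variance $t=\mu^2$ of the noise increases, the levels perform Dyson's Brownian motion [19], with generator

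$$
\mathcal L_\beta=\sum_i\partial_i^2+\beta\sum_{i\ne l}\frac{\partial_i}{\omega_i-\omega_l}.
$$

A smooth symmetric function of the levels is a smooth function of the matrix [20], so Gaussian integration by parts applies to it.

Let $F=\sum_{|\mathcal S|=k}f(R_{\mathcal S})$, where $f$ is smooth and even, vanishes for $R\ge\rho$, and has $|f''|\le B$. Direct differentiation gives

$$
\mathcal L_\beta F=k\sum_{\mathcal S}\Big(f''+\frac{\mathsf d-1}{R}f'\Big)(R_{\mathcal S})+\mathcal R,\qquad \mathsf d=k-1+\frac{\beta k(k-1)}2, \tag{20}
$$

where $\mathcal R=\beta\sum_{\mathcal S}\sum_{i\in\mathcal S,\,l\notin\mathcal S}\partial_if(R_{\mathcal S})/(\omega_i-\omega_l)$. For $1\le Q\le1/\rho$ and any $\delta>0$, we claim that

$$
N^{-1}\mathbb E|\mathcal R|\le CB\big[n_{k+1}(CQ\rho)+Q^{-2}\rho^{-\delta}n_k(\rho)+\rho^{10}\big]. \tag{21}
$$

If $\mathcal S\cup\{l\}$ has diameter at most $6Q\rho$, combine each term with the one in which $i$ and $l$ are exchanged. Their sum is a divided difference of a first derivative of $f(R_{\mathcal S})$, so it is at most $CB$. These terms give the first part of (21).

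Otherwise use $\sum_{i\in\mathcal S}\partial_if=0$. For a fixed $j\in\mathcal S$, the sum over $i$ is at most $CB\rho^2/(\omega_l-\omega_j)^2$. Summing over these distant $l$ gives $CBQ^{-2}\mathcal N_j$. The truncation rule completes the proof of (21).

Now suppose that $H$ contains noise $(\beta,\mu)$ with $\mu\le\pi b$. Integration by parts in $K$ gives

$$
2\mu^2\,\mathbb E\mathcal L_\beta F=\mathbb E\sum_iL\langle\psi_i|K|\psi_i\rangle\,\partial_iF. \tag{22}
$$

For $0<w\le1$, let $\chi$ decrease smoothly from 1 on $[0,1]$ to 0 on $[1+w,\infty)$, with $|\chi'|\le C/w$ and $|\chi''|\le C/w^2$. Define

$$
\tilde n_k(\varepsilon)=N^{-1}\mathbb E\sum_{\mathcal S}\chi(R_{\mathcal S}/\varepsilon).
$$

Choose $f'(R)=R\chi(R/\varepsilon)$, so that $\rho=2\varepsilon$ and $B\le C/w$. The first term of (20) then has mean $kN(\mathsf d\,\tilde n_k-\varepsilon\tilde n_k')$.

By (14) and truncation, the right side of (22), divided by $N\mu^2$, is at most $C(\varepsilon/\mu)[\varepsilon^{-\delta}n_k(2\varepsilon)+\varepsilon^{10}]$ in modulus. Take $Q=\varepsilon^{-\delta}$ in (21), with $\delta$ small. For $\varepsilon\le\varepsilon_1=\min(\varepsilon_*,\mu^{1/(1-2\delta)})$, where $\varepsilon_*$ is a small constant, we obtain

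$$
|\varepsilon\tilde n_k'(\varepsilon)-\mathsf d\,\tilde n_k(\varepsilon)|\le Cw^{-1}\big[\varepsilon^\delta n_k(2\varepsilon)+n_{k+1}(C\varepsilon^{1-\delta})+\varepsilon^{10}\big]. \tag{23}
$$

This first shows that triples are rare. For $k=5,4,3$, every $\delta>0$ and $\varepsilon\le1$,

$$
n_k(\varepsilon)\le C\varepsilon^{4-\delta}\mu^{k-5}. \tag{24}
$$

The case $k=5$ is (13). Assume (24) for $k+1$, and put $e=4-5\delta$. For $\varepsilon\ge\varepsilon_1$, the bound $n_k\le C\varepsilon^e\mu^{k-5}$ follows from (13).

For smaller $\varepsilon$, integrate (23) with $w=1$ from $\varepsilon$ to $\varepsilon_1$, noting that $\mathsf d\ge5>e$. The supremum $W$ of $n_k(\varepsilon')/\varepsilon'^{\,e}$ over $[\varepsilon,2\varepsilon_1]$ obeys $W\le C\mu^{k-5}+C\varepsilon_1^\delta W$. The last term is absorbed when $\varepsilon_*$ is small. Since $\delta$ is arbitrary, (24) follows.

For pairs we have $\mathsf d=1+\beta$. Put $\nu(s)=n_2(s)/s^{1+\beta}$. Equations (23) and (24) give

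$$
\Big|\varepsilon\frac{d}{d\varepsilon}\frac{\tilde n_2(\varepsilon)}{\varepsilon^{1+\beta}}\Big|\le Cw^{-1}\big[\varepsilon^\delta\nu(2\varepsilon)+\varepsilon^{3-\beta-5\delta}\mu^{-2}\big].
$$

Integration with $w=1$, followed by the same absorption, bounds $\nu$ on $(0,2\varepsilon]$ by $C[\nu(2\varepsilon)+\varepsilon^{3-\beta-5\delta}\mu^{-2}]$. Integrate again with $w=\varepsilon^{\delta/2}$, and use $n_2(s)\le\tilde n_2(s)\le n_2((1+w)s)$. For $s\le\varepsilon\le\varepsilon_1$ this yields

$$
|\nu(s)-\nu(\varepsilon)|\le C\varepsilon^{\delta/2}\big[\nu(2\varepsilon)+\varepsilon^{3-\beta-6\delta}\mu^{-2}\big]. \tag{25}
$$

Pairs that are not neighbors are counted by triples:

$$
0\le n_2(s)-I_\phi(s)\le n_3(2s). \tag{26}
$$

We can now complete the proof of (*i*). From here on take $\delta=1/500$. If $\mu$ is bounded below, (13) and (25) show that $\nu(s)=A_L+O(s^{\delta/2})$ with $A_L\le C$. By (24) and (26), the same expansion holds for $I_\phi(s)/s^{1+\beta}$.

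For the lower bound write $H=A+K$. Since $\mathbb E\operatorname{Tr}A^2\le CN$, a fixed positive fraction of the gaps of $LA$ are, on average, at most $C$. Under Dyson's motion, each gap $s$ has the drift $2\beta/s$ plus a negative contribution from the other levels.

By the standard comparison of diffusions, the final gap is dominated by $|s_0\mathbf e+2\mu\mathbf g|$. Here $s_0$ is the initial gap, $\mathbf e$ is a unit vector, and $\mathbf g$ is a standard Gaussian vector in $\mathbb R^{1+\beta}$. Therefore $I_\phi(s)\ge cs^{1+\beta}$, and (3) is proved.

For (*ii*), the parameter $\lambda$ is small. Put $a=1/50$ and

$$
I^*(s)=A_L(0)\,\mathbb E(s^2-4\lambda^2g^2)_+=A_L(0)\,s^2\,\Psi\big(s/2\sqrt2\lambda\big),
$$

with $g$ a standard Gaussian. This function is comparable to $s^3/(s+\lambda)$, and $I^*(s)/s^3$ decreases. We compare $I_\phi$ with $I^*$ in three ranges of $s$.

The condition $\phi\le\Lambda^{-3}$ makes the right side of (19) at most $C\lambda^{4/3}$. Let $K(t)$, $0\le t\le\lambda^2$, be the matrix Brownian motion ending at $K$. The levels of $H(0)+K(t)$ and of $H(\phi)$ are all displaced from those of $H(0)$ by $O(\lambda)$ in every norm $[\cdot]_p$. By truncation, their cluster counts satisfy

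$$
n_k^0(\varepsilon-C\lambda^{1-a/2})-C\lambda^{10}\le n_k(\varepsilon)\le n_k^0(\varepsilon+C\lambda^{1-a/2})+C\lambda^{10}, \tag{27}
$$

where $n_k^0$ refers to $H(0)$. For $s\ge\lambda^{1-a}$, this gives $I_\phi/I^*=1+O(s^\kappa+\lambda^\kappa)$, by (24) and (26) and the zero-flux result.

Next let $\lambda^{1+a}/2\le s\le2\lambda^{1-a}$. Take $w=\lambda^a$ and, with $\mathbf g$ standard Gaussian in $\mathbb R^3$, define

$$
f_t(R)=\mathbb E\,\chi\big(|R\mathbf e+2\sqrt{\lambda^2-t}\,\mathbf g|/s\big).
$$

This function decreases in $R$ and solves $\partial_tf+2(f''+2f'/R)=0$. It also satisfies $|f_t''|\le C\lambda^{-2-4a}$. Cutting it off smoothly between $\rho/2$ and $\rho=\lambda^{1-2a}$ causes errors smaller than any power of $\lambda$.

Evaluate $F_t=\sum_{i<j}f_t(\omega_j-\omega_i)$ along $H(0)+K(t)$. By (20), only $\mathcal R$ contributes to its time derivative. Equation (27) gives $n_2(\rho)\le C\rho^2$, and $n_3(\varepsilon)\le C\varepsilon^{4-\delta}$ for $\varepsilon\ge\rho$. With $Q=\lambda^{-1/3}$ in (21), the total change of $N^{-1}\mathbb EF_t$ is therefore at most

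$$
C\lambda^{-4a}\big[(Q\rho)^{4-\delta}+Q^{-2}\rho^{2-\delta}\big]\le C\lambda^{8/3-13a}\le C\lambda^{2.4}.
$$

This is negligible, because $I^*(s)\ge c\lambda^{2.06}$ in the present range.

At $t=\lambda^2$, the mean $N^{-1}\mathbb EF_t$ equals $\tilde n_2(s)$ for $H(0)+K$. At $t=0$ we insert $n_2^0(R)=A_L(0)R^2[1+O(\rho^\kappa)]$, which is legitimate because $f_0$ is monotone. The measure $d(R^2)$ is uniform on a plane, so two of the three Gaussian convolutions leave the integral unchanged:

$$
\int f_0\,d(R^2)=\mathbb E\int\chi\big(\sqrt{R^2+4\lambda^2g^2}/s\big)\,d(R^2).
$$

After multiplication by $A_L(0)$, this lies between $I^*(s)$ and $I^*((1+w)s)\le(1+w)^3I^*(s)$. Hence $n_2=I^*[1+O(\lambda^\kappa)]$ for $H(0)+K$.

By (19) and truncation, adding $Z$ only shifts the argument of $n_2$ by $O(\lambda^{5/4})$ and adds an error $O(\lambda^{10})$. Both changes are relatively small by a power of $\lambda$. So is the triple term in (26), by (27).

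Finally let $s\le\varepsilon=\lambda^{1+a}$. Apply (25) to $H(\phi)$ with $\beta=2$ and $\mu=\lambda$. This is allowed because $(1+a)(1-2\delta)>1$. The middle range gives $\nu(2\varepsilon)\le C/\lambda$, and we also have $\varepsilon^{1-6\delta}\lambda^{-2}\le1/\lambda$. Thus

$$
\nu(s)=\nu(\varepsilon)[1+O(\lambda^\kappa)].
$$

In this range $I^*(s)/s^3$ is constant up to a relative error $O(\lambda^{2a})$. The triple term is at most $Cs^{4-\delta}/\lambda^2$, which is again relatively small by a power of $\lambda$.

We have shown that $I_\phi/I^*=1+O(s^\kappa+\lambda^\kappa)$ for all $s\le1$. Since $2\sqrt2\lambda=4\pi b\sqrt{\phi(1-2\phi)}$, Eq. (5) follows. Equation (6) follows from $\Psi(v)\sim4v/(3\sqrt\pi)$ as $v\to0$.

For (*iii*), differentiate the Gaussian average using (8). At $\theta=0$, the variances of $\operatorname{Re}H_{xy}$, $H_{xx}$ and $\operatorname{Im}H_{xy}$ change at the rates $-\sigma^2$, $-2\sigma^2$ and $+\sigma^2$. The covariance between the real and imaginary parts does not contribute. Indeed, $F$ is invariant under complex conjugation of $H$, so its mixed derivatives vanish at real $H$.

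The real components give $-\pi^2b^2\mathcal L_1F$, and the imaginary ones give $\pi^2b^2(\mathcal L_2-\mathcal L_1)F$. Their sum is $-\pi^2b^2\sum_i\partial_i^2F$. With $\theta=2\phi$, this is (7).

In particular, the form factor $\mathcal K(t)=N^{-1}\mathbb E|\sum_je^{it\omega_j}|^2$ obeys

$$
\partial_\phi\mathcal K(t)\big|_{0^+}=-4\pi^2b^2t^2\,[1-\mathcal K(t)]_{\phi=0} \tag{28}
$$

at every time and for every size. The initial flux dependence is thus fixed entirely by the critical orthogonal statistics.

The results (5) and (7) are consistent with each other. The error function removes the weight $16\pi^2b^2\phi A_L(0)$ from the two-level function $2A_L(0)|s|$. This is exactly the weight that (7) assigns to the kink of that function at $s=0$.

Equation (9) explains why the crossover is scale invariant. The part of the Hamiltonian that no choice of phase can make real has matrix elements of the order of the level spacing. For amplitudes decaying as $r^{-\eta}$, the same power counting gives $\lambda\propto L^{1-\eta}$. This grows on the metallic side, $\eta<1$, and vanishes on the insulating side, $\eta>1$.

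The scale $\sqrt\phi$ comes from paths that wind many times around the ring. It should not be expected for short-range hopping, or when only shortest paths are kept as in Ref. [11].

Two questions remain open for the present model. We have not shown that $A_L(\phi)$ converges as $L\to\infty$, although the ratio in (5) does not require this. We have also not removed the factor $\ln L$ in (19) for the full ring, which is the only source of the restriction $\phi\le(\ln L)^{-3}$.

To conclude, the critical orthogonal and unitary statistics of the power-law ring are distinct at every coupling, uniformly in the size. In the split ring the flux connects them continuously, with a modulus of continuity independent of the size. The shrinking range of quadratic repulsion seen numerically in Ref. [5] has an exact counterpart here: it is $s\lesssim4\pi b\sqrt\phi$, with the crossover function (5).

---

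[1] B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides, and H. B. Shore, Phys. Rev. B **47**, 11487 (1993).

[2] A. Pandey and M. L. Mehta, Commun. Math. Phys. **87**, 449 (1983).

[3] N. Dupuis and G. Montambaux, Phys. Rev. B **43**, 14390 (1991).

[4] E. Hofstetter and M. Schreiber, Phys. Rev. Lett. **73**, 3137 (1994).

[5] M. Batsch, L. Schweitzer, I. Kh. Zharekeshev, and B. Kramer, Phys. Rev. Lett. **77**, 1552 (1996).

[6] G. Montambaux, arXiv:cond-mat/9703003.

[7] D. Braun, G. Montambaux, and M. Pascaud, Phys. Rev. Lett. **81**, 1062 (1998).

[8] V. E. Kravtsov and V. I. Yudson, Phys. Rev. Lett. **82**, 157 (1999).

[9] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada, and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).

[10] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[11] A. M. García-García, arXiv:cond-mat/0306321.

[12] J. Fan, F. Yang, and J. Yin, arXiv:2604.12248.

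[13] M. Aizenman, R. Peled, J. Schenker, M. Shamis, and S. Sodin, arXiv:1509.01799.

[14] J. B. French, V. K. B. Kota, A. Pandey, and S. Tomsovic, Ann. Phys. (N.Y.) **181**, 198 (1988).

[15] F. Wegner, Z. Phys. B **44**, 9 (1981); J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. **135**, 201 (2009).

[16] J. Maas, J. Math. Anal. Appl. **363**, 383 (2010); Proposition 6.9 of arXiv:0801.2899, building on work of Meyer and Pisier.

[17] F. Lust-Piquard, C. R. Acad. Sci. Paris Sér. I **303**, 289 (1986).

[18] R. Bhatia and C. Davis, SIAM J. Matrix Anal. Appl. **14**, 132 (1993).

[19] F. J. Dyson, J. Math. Phys. **3**, 1191 (1962).

[20] G. Glaeser, Ann. Math. **77**, 193 (1963).
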